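\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tr}[1]{{}^{t}\!#1}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sa}{\mathsf{a}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Bounds for theta sums over arbitrary boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
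\maketitle

\begin{abstract}
Marklof and Welsh bounded the theta sum of a generic quadratic polynomial in $n$ variables over the dilates of a compact family of boxes. We remove the compactness assumption and determine all bounds that hold almost surely. For an arbitrary function $\Phi$ of the box, the upper limit of $|\theta|/\Phi$ is almost surely zero or infinite according as an explicit series converges or diverges. The side lengths and positions of the boxes are unrestricted, and $\Phi$ need not be monotone.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a \emph{box} we mean a set $R=R_1\times\cdots\times R_n\subset\Z^n$, where each $R_i$ is a finite nonempty set of consecutive integers. We write $|R|$ for its cardinality. Given a real symmetric $n\times n$ matrix $X$ and a row vector $y\in\R^n$, the \emph{theta sum} over $R$ is
\begin{equation}
\theta(R)=\theta(R;X,y)=\sum_{m\in R}\e\big(\tfrac12 mX\tr m+m\tr y\big),\qquad \e(z)=\e^{2\pi \mathrm{i}z}.
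\end{equation}
Throughout, $\psi:[0,\infty)\to[1,\infty)$ denotes an increasing function. Our starting point is the main result of Marklof and Welsh \cite{MW2}.

\begin{theorem}[Marklof and Welsh]\label{thm:MW}
Let $\mathcal K\subset\R_{>0}^n\times\R^n$ be compact, and suppose that $\int_0^\infty\psi(t)^{-2n-4}dt<\infty$. For almost every $(X,y)$, the sums over the boxes $R=\Z^n\cap\prod_i(-x_i,Mb_i-x_i)$ with $M\ge1$ and $(b,x)\in\mathcal K$ satisfy
\begin{equation}
\theta(R)=O_{X,y}\big(M^{\frac n2}\psi(\log M)\big).
\end{equation}
\end{theorem}

The case $n=1$ is due to Fedotov and Klopp \cite{FK}. With $2n+2$ in place of $2n+4$ the bound is uniform in $x$ and $y$ \cite{MW1}; this extends a theorem of Fiedler, Jurkat and K\"orner \cite{FJK} and improves one of Cosentino and Flaminio \cite{CF}. Lower bounds for $n>1$ are left open in \cite{MW1}. More recently, Griffin, Marklof and Osman \cite{GMO} obtained limit laws for $y=0$, with tail asymptotics for smooth cut-offs. All of these results concern one large parameter $M$, so that the sides of the box are comparable.

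Here we allow all boxes and all normalizations. A \emph{shape} is a vector $k\in\Z_{\ge0}^n$. We put $|k|=\sum_i|k_i|$ and let $d(k)$ be the number of nonzero entries of $k$. A \emph{dyadic box of shape $k$} is a box with sides $\{a_i,\dots,a_i+2^{k_i}-1\}$, where $a_i\in2^{k_i}\Z$. Let $\Phi$ be any function from the set of boxes to $(0,\infty]$; the value $\infty$ serves to discard a box. Let $N_\Phi(k,s)$ be the number, possibly infinite, of dyadic boxes of shape $k$ that are contained in some box $R$ with $\Phi(R)^2\le2^{|k|+s}$, and set
\begin{equation}\label{eq:S}
S(\Phi)=\sum_{k}\sum_{s\ge0}2^{-(d(k)+2)s}\min\big(2^s,N_\Phi(k,s)\big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\Phi$ be any function from the set of boxes to $(0,\infty]$. For almost every $(X,y)$,
\begin{equation}
\limsup_{|R|\to\infty}\frac{|\theta(R;X,y)|}{\Phi(R)}=
\begin{cases}0&\text{if }S(\Phi)<\infty,\\ \infty&\text{if }S(\Phi)=\infty.\end{cases}
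\end{equation}
\end{theorem}

The series is easy to evaluate in practice. Our first application lets the $n$ sides vary independently.

\begin{corollary}\label{cor:sides}
Let $R$ range over the boxes $\prod_i\{1,\dots,M_i\}$ with arbitrary positive integers $M_1,\dots,M_n$.
\begin{enumerate}
\item For almost every $(X,y)$, the upper limit of $|\theta(R)|/(|R|^{1/2}\psi(\log|R|))$ as $|R|\to\infty$ is zero or infinite according as $\int_0^\infty t^{n-1}\psi(t)^{-2n-4}dt$ converges or diverges.
\item For almost every $X$, the same holds for $\sup_y|\theta(R;X,y)|$, with the integral replaced by $\int_0^\infty t^{n-1}\psi(t)^{-2n-2}dt$.
\end{enumerate}
\end{corollary}

The critical powers of $\log|R|$ are therefore $\frac{n}{2n+4}$ and $\frac n{2n+2}$. The second application lets the boxes move away from the origin. For $\beta=0$ it contains theorem \ref{thm:MW} and shows that the exponent $2n+4$ cannot be improved.

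\begin{corollary}\label{cor:shift}
Let $K\ge1$ and $\beta\ge0$. Consider the assertion that $\theta(R)=O_{X,y}(M^{n/2}\psi(\log M))$ for all $M\ge1$ and all boxes with sides at most $KM$ that lie in the cube $|m_i|\le KM(1+\log M)^\beta$. It holds for almost every $(X,y)$ if
\begin{equation}
\int_0^\infty\psi(t)^{-2n-2}\min\big(1,(1+t)^{n\beta}\psi(t)^{-2}\big)\,dt<\infty,
\end{equation}
and otherwise it fails for almost every $(X,y)$.
\end{corollary}

The terms of \eqref{eq:S} with $d(k)<n$ matter for thin boxes, where one slice can dominate the whole sum. For example, let $n=2$, $\beta,\gamma>0$, and $R=\{1,\dots,\lceil(\log M)^\beta\rceil\}\times\{1,\dots,M\}$. Then
\begin{equation}\label{eq:thin}
\theta(R)=O_{X,y}\big(|R|^{\frac12}(\log M)^\gamma\big)\text{ almost surely}\iff\gamma>\max\Big(\frac18,\frac{1-2\beta}6\Big).
\end{equation}

We proceed as follows. Section \ref{sec:lattices} bounds theta sums by a height on the space of symplectic lattices, in the spirit of \cite{Gotze,MW1}, and estimates how often the height is large. The thickening of horospheres used in \cite{MW1,MW2} loses too much when the sides are very different, so we count Lagrangian sublattices instead. Section \ref{sec:maximal} proves a maximal inequality for an arbitrary family of boxes, which gives the convergence case. The divergence case is a Borel--Cantelli argument for cusp excursions, as in \cite{Sullivan,KM99}; see also \cite{Kim} for a one-parameter Khintchine theorem for symplectic lattices. It needs a symplectic version of a decorrelation estimate of Bj\"orklund, Fregoli and Gorodnik \cite{BFG}, proved in section \ref{sec:decor}, and a construction of large values, given in section \ref{sec:large}. The theorem and its corollaries are deduced in section \ref{sec:proof}.

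\section{Theta sums and symplectic lattices}\label{sec:lattices}

Unless otherwise indicated, constants depend only on $n$. We take the entries of $X$ modulo $2$ and those of $y$ modulo $1$, and write $\PP$, $\EE$ for the uniform probability and expectation. We put $\T=\R/\Z$, and $\|\alpha\|$ is the distance from $\alpha\in\R$ to $\Z$. For $I\subset\{1,\dots,n\}$, the letter $J$ denotes the complement, $\R^I$ the coordinate subspace, $x_I$ the projection of $x$ to $\R^I$, and $X_I$ the $I\times I$ block of $X$. To a shape $k$ we attach $M_i=2^{k_i}$ and $M=\diag(M_i)$.

For a finitely supported weight $w$ we let $\theta(w)=\sum_mw(m)\e(\frac12mX\tr m+m\tr y)$. For $a\in\Z^n$ we have
\begin{equation}\label{eq:basic}
|\theta(R+a;X,y)|=|\theta(R;X,y+aX)|,\qquad\int_{\T^n}|\theta(w)|^2dy=\sum_m|w(m)|^2 .
\end{equation}
If $h\in\Z^n$ and $h_j\ne0$, then $hX$ is a triangular affine function of the $j$th row of $X$ with diagonal coefficients $h_j$. Hence
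\begin{equation}\label{eq:uniform}
\text{if $h_J\neq0$, then $hX$ is uniformly distributed in $\T^n$, conditionally on $X_I$.}
\end{equation}

\subsection{Dyadic decomposition}

The \emph{scale} $k(R)$ of a box is the largest shape of a dyadic box contained in it. If $k=k(R)$, then $M_i\le|R_i|<4M_i$. To a dyadic box $Q$ with shape $k$ and lowest corner $a$ we attach the weight
\[
w_Q(m)=\prod_i\big(1-|m_i-a_i|/M_i\big)_+ .
\]
The next lemma is a discrete form of the decompositions in \cite{CM,MW1}.

\begin{lemma}\label{lem:hats}
For every box $R$ we have $1_R=\sum_Qc_Qw_Q$ with $0\le c_Q\le1$, where the sum contains only dyadic boxes $Q\subset R$, and $O(1)$ of each shape.
\end{lemma}

\begin{proof}
By taking products we may assume $n=1$. Write $w_{j,a}$ for the weight of the interval with length $2^j$ and first point $a$. Let $g_j$ be the sum of those $w_{j,a}$ that are supported in $R$. Then $g_0=1_R$, and $g_j=0$ for $j>k(R)$. Since $w_{j+1,a}=w_{j,a}+\frac12w_{j,a-2^j}+\frac12w_{j,a+2^j}$, the difference $g_j-g_{j+1}$ is a combination of the terms of $g_j$ with coefficients in $[0,1]$. These vanish unless $a$ is within $O(2^j)$ of an end of $R$. Now sum over $j$.
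\end{proof}

For a family $\cF$ of boxes, let $N_\cF(k)$ be the number of dyadic boxes of shape $k$ contained in some member of $\cF$. These cover $2^{|k|}N_\cF(k)$ points, so $2^{|k|}N_\cF(k)$ is non-increasing in each entry of $k$. If $k$ is supported in $I$, then
\begin{equation}\label{eq:cover}
\Big|\bigcup\{R\in\cF:k(R)_I=k\}\Big|\ll2^{|k|}N_\cF(k).
\end{equation}
Indeed, each slice $R_I\times\{a\}$, $a\in R_J$, of such a box contains a dyadic box of shape $k$ and lies in a bounded dilate of it.

\subsection{Heights}

Let $G=\mathrm{Sp}(n,\R)$ act on row vectors in $\R^{2n}$, let $\Gamma=\mathrm{Sp}(n,\Z)$, and identify $\Gamma g$ with the lattice $\Z^{2n}g$. We set
\[
\su(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad \sa(k)=\begin{pmatrix}M^{-1}&0\\0&M\end{pmatrix},
\]
\begin{equation}
\Lambda_k(X)=\Z^{2n}\su(X)\sa(k)=\big\{(hM^{-1},(hX+l)M):h,l\in\Z^n\big\}.
\end{equation}
A \emph{Lagrangian sublattice} is a primitive sublattice of rank $n$ on which the symplectic form vanishes. The vectors $h$ that occur in a Lagrangian sublattice of $\Lambda_k(X)$ span a rational subspace of $\R^n$, which we call its \emph{base}.

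By Siegel's reduction theory \cite{Siegel} (see also \cite[proposition 3.2]{MW2}), every lattice in $\Gamma\backslash G$ has the form $\Z^{2n}\diag(\lambda_1^{-1},\dots,\lambda_n^{-1},\lambda_1,\dots,\lambda_n)g$, with $0<\lambda_i\ll1$ and $g$ in a fixed compact subset of $G$. The last $n$ basis vectors then span a Lagrangian sublattice $L$ with the following properties, for some constant $C_0\ge1$:
\begin{itemize}
\item $L$ has a basis of vectors of length at most $C_0$, whose lengths have product $\asymp\covol L$;
\item every unit cube in $\R^{2n}$ contains $O(1/\covol L)$ points of the whole lattice.
\end{itemize}
Choose such an $L$ in $\Lambda_k(X)$. We denote its base by $V(X,k)$ and define the \emph{height}
\[
D(X,k)=2^{|k|}/\covol L.
\]
We also need the quantity
\begin{equation}
\cR_I(X,k)=2^{|k|}\sum_{h}\prod_{i\in I}\big(1+M_i\|(hX)_i\|\big)^{-2}\prod_{j\in J}\big(1+M_j\|(hX)_j\|\big)^{-1},
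\end{equation}
where $h\in\Z^n$ satisfies $h_J\ne0$ and $|h_i|\le4nC_0M_i$ for all $i$. It controls the interference between different slices of a box. By \eqref{eq:uniform},
\begin{equation}\label{eq:meanR}
\EE\big(\cR_I(X,k)\mid X_I\big)\ll2^{|k|}(1+|k_J|)^n .
\end{equation}

\begin{lemma}\label{lem:weyl}
Let $Q\subset\Z^I$ be a dyadic box of shape $k_I$, let $R_J\subset\Z^J$ be a box with $|R_j|\le4M_j$, and put $\sigma=\sum_{a\in R_J}|\theta(w_{Q\times\{a\}})|^2$. Then
\begin{equation}\label{eq:weyl}
|\theta(w_Q\otimes1_{R_J})|^2=\sigma+O(\cR_I(X,k)),\qquad\sigma\ll D(X,k).
\end{equation}
Moreover, if $V(X,k)\not\subset\R^I$, then $\cR_I(X,k)\gg D(X,k)$.
\end{lemma}

\begin{proof}
For a real product weight $w=\bigotimes_i w_i$, Weyl differencing gives
\begin{equation}\label{eq:diff}
|\theta(w)|^2=\sum_h\e\big(\tfrac12hX\tr h+h\tr y\big)\prod_i\sum_{m\in\Z}w_i(m+h_i)w_i(m)\e\big(m(hX)_i\big).
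\end{equation}
If $w_i$ is a triangular weight of width $\asymp M_i$, the second difference of $w_i(\cdot+h_i)w_i$ has $\ell^1$-norm $O(1/M_i)$, so the inner sum is $\ll M_i(1+M_i\|(hX)_i\|)^{-2}$. If $w_i$ is the indicator of an interval of length $O(M_i)$, the same bound holds with exponent $-1$. For $w=w_Q\otimes1_{R_J}$ the terms with $h_J=0$ add up to $\sigma$. This proves the first estimate.

Next replace each $1_{R_j}$ by a triangular weight of width $\asymp M_j$ that is at least $\frac12$ on $R_j$. The terms of \eqref{eq:diff} with $h_J=0$ now add up to at least $4^{-n}\sigma$. Thus
\[
\sigma\ll2^{|k|}\sum_{\substack{(x,\xi)\in\Lambda_k(X)\\ |x_i|\le2}}\prod_i(1+|\xi_i|)^{-2}\ll D(X,k),
\]
as one sees by summing over unit cubes.

Finally, let $f_1,\dots,f_n$ be the short basis of $L$, and consider the $\gg1/\covol L$ vectors $\sum c_if_i$ with integers $|c_i|\le C_0/|f_i|$. Each $c_i$ takes at least three values. So if $V(X,k)\not\subset\R^I$, at least two thirds of these vectors have $h_J\ne0$. They have length at most $nC_0$, each $h$ occurs $O(1)$ times, and each such $h$ contributes $\gg2^{|k|}$ to $\cR_I$.
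\end{proof}

\subsection{Volumes}

For a rational subspace $V\subset\R^n$, let $D_V(X,k)$ be the supremum of $2^{|k|}/\covol L$ over all Lagrangian sublattices of $\Lambda_k(X)$ with base $V$. Let $n_V$ be the reciprocal of the covolume of $(V\cap\Z^n)M^{-1}$. We put
\begin{equation}
W_I(k,t)=\big(2^{|k_I|}/t\big)^{|I|+1},\qquad W(k,t)=\max_IW_I(k,t),
\end{equation}
where $I=\emptyset$ is allowed.

\begin{lemma}\label{lem:base}
If $\dim V=r$ and $t>0$, then $\PP(D_V(X,k)>t)\ll(n_V/t)^{r+1}$. For $V=\R^I$ the function $D_V$ depends only on $X_I$ and $k_I$, and the bound is $W_I(k,t)$.
\end{lemma}

\begin{proof}
Lagrangian sublattices with base $V$ correspond to rational symmetric bilinear forms $\beta$ on $V$: the sublattice consists of the integer pairs $(h,l)$ with $h\in V$ and $l\,\tr h'=-\beta(h,h')$ for all $h'\in V$. The vectors $h$ that occur are those with $\beta(h,V\cap\Z^n)\subset\Z$. Let $\nu(\beta)$ be the index of this group in $V\cap\Z^n$.

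The vectors with $h=0$ form the lattice $(V^\perp\cap\Z^n)M$, whose covolume is $2^{|k|}/n_V$ by duality. Projecting orthogonally to them, we obtain the graph of a symmetric operator $Z$ on $VM^{-1}$ over a lattice of covolume $\nu(\beta)/n_V$. Here $Z$ represents the form $X|_V-\beta$. Hence
\begin{equation}\label{eq:DL}
\frac{2^{|k|}}{\covol L}=\frac{n_V^2}{\nu(\beta)\det(1+Z^2)^{1/2}} .
\end{equation}
This gives the assertion about $\R^I$, and also the case $r=0$.

By the theorem of Franke, Manin and Tschinkel \cite{FMT} for the Lagrangian Grassmannian, $\Z^{2r}$ has $O(T^{r+1})$ Lagrangian sublattices of covolume at most $T$. Write $\beta$ in a basis of $V\cap\Z^n$. If its entries lie in $[0,1)$, its graph has covolume $\asymp\nu(\beta)$. So there are $O(T^{r+1})$ forms modulo $1$ with $\nu(\beta)\le T$. In the same basis $X|_V$ is uniformly distributed modulo $1$, and its Lebesgue measure is $n_V^{-r-1}dZ$. By \eqref{eq:DL},
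\[
\PP(D_V>t)\ll n_V^{-r-1}\Big(\frac{n_V^2}t\Big)^{r+1}\int\det(1+Z^2)^{-\frac{r+1}2}dZ .
\]
The integral converges, because the eigenvalues of $Z$ have density proportional to $\prod_{i<j}|z_i-z_j|\le\prod_i(1+z_i^2)^{(r-1)/2}$.
\end{proof}

The bases that are not coordinate subspaces are negligible, however unbalanced the shape. We count them by their successive minima, as in \cite{Schmidt}.

\begin{lemma}\label{lem:oblique}
Let $\delta_0=(n+1)^{-3}$ and $t\ge2^{|k|}$. The set of $X$ for which $D(X,k)>t$ and $V(X,k)$ is not a coordinate subspace has measure $O(W(k,t)^{1+\delta_0})$.
\end{lemma}

\begin{proof}
Order the coordinates so that $k_1\ge\dots\ge k_n$. Put $x_l=\log_2t-k_1-\dots-k_l\ge0$ and $\omega=\min_{0\le l\le n}(l+1)x_l$. Thus $W(k,t)=2^{-\omega}$.

Fix $1\le r<n$. By lemma \ref{lem:base} it suffices to sum $(n_V/t)^{r+1}$ over the non-coordinate subspaces $V$ of dimension $r$ for which $(V\cap\Z^n)M^{-1}$ has successive minima $\lambda_1\le\dots\le\lambda_r\le C_0$ in the supremum norm. Let $h_1,\dots,h_r\in\Z^n$ realize the minima, and put $s_i=\max(0,\lfloor-\log_2\lambda_i\rfloor)$. One of $h_1,\dots,h_i$ has a nonzero coordinate of index at least $i$. Since $V$ is not a coordinate subspace, one of $h_1,\dots,h_r$ has a nonzero coordinate of index greater than $r$. Therefore
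\begin{equation}\label{eq:polytope}
s_1\ge\dots\ge s_r\ge0,\qquad s_i\le k_i,\qquad s_r\le k_{r+1}.
\end{equation}
For $\tau\ge0$ let $b(\tau)=\#\{i:s_i>\tau\}$ and $c(\tau)=\#\{j:k_j>\tau\}$, so that $b\le c$. Integrals without limits are over $[0,\infty)$.

We count the $V$ with given $s$. There are $O(2^{\int_{s_i}^\infty c})$ integer vectors $h$ with $|hM^{-1}|\ll2^{-s_i}$. Given $h_1,\dots,h_{i-1}$, each possible span of $h_1,\dots,h_i$ accounts for $\gg2^{\int_{s_i}^\infty b}$ of them, namely $h_i+\sum_{j<i}c_jh_j$ with $|c_j|\le2^{s_j-s_i}$. Different spans give disjoint sets of vectors. The number of choices for the span of $h_1,\dots,h_i$, given the previous span, is thus $O(2^{\int_{s_i}^\infty(c-b)})$. Multiplying over $i$ gives $O(2^{\int(r-b)(c-b)})$ subspaces. As $n_V\asymp2^{\int b}$ and $t=2^{x_n+\int c}$, their total contribution is $O(2^{-\Xi(s)})$, where
\begin{equation}
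\Xi(s)=(r+1)x_n+\int(b+1)(c-b).
\end{equation}

We claim that $\Xi(s)\ge(1+2\delta_0)\omega$ for all real $s$ satisfying \eqref{eq:polytope}. We have
\[
\int(b+1)(c-b)=|k|+\sum_{i=1}^r\Big(\int_0^{s_i}c-2is_i\Big),
\]
which is concave in $s$ because $c$ is non-increasing. So we may assume that $s$ is a vertex of the polytope \eqref{eq:polytope}. Let $l$ be the number of positive $s_i$. If $l>0$, then $s_l$ attains its upper bound, since otherwise the entries equal to $s_l$ could be moved together in both directions.

If $l<r$, then $b=l$ wherever $c>l$, and so
\[
\Xi(s)\ge(r+1)x_n+(l+1)(x_l-x_n)\ge(l+1)x_l+x_n\ge\Big(1+\frac1{n+1}\Big)\omega .
\]
If $l=r$, then $s_r=k_{r+1}$. We have $b=r$ on $[0,k_{r+1})$, while $b<c=r$ on $[k_{r+1},k_r)$. Hence
\begin{align*}
\Xi(s)&\ge(r+1)x_r+k_r-k_{r+1}=(r-1)x_r+x_{r-1}+x_{r+1}\\
&\ge\Big(\frac{r-1}{r+1}+\frac1r+\frac1{r+2}\Big)\omega=\Big(1+\frac2{r(r+1)(r+2)}\Big)\omega .
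\end{align*}
This proves the claim. We also have $\Xi(s)\ge\int(c-b)\ge\sum_{i\le r}(k_i-s_i)$. Combining the two bounds gives $\Xi(s)\ge(1+\delta_0)\omega+\frac{\delta_0}{1+2\delta_0}\sum_{i\le r}(k_i-s_i)$, and the lemma follows by summing over $s$.
\end{proof}

\section{A maximal inequality}\label{sec:maximal}

\begin{theorem}\label{thm:max}
There is a constant $C$ with the following property. Let $\cF$ be any family of boxes, let $\ell>0$, and put $\rho(k)=\min(1,2^{|k|}N_\cF(k)/\ell)$. Then
\begin{equation}\label{eq:max}
\PP\Big(\sup_{R\in\cF}|\theta(R)|>C\ell^{\frac12}\Big)\le C\sum_k\rho(k)\Big(\frac{2^{|k|}}\ell\Big)^{d(k)+1}.
\end{equation}
\end{theorem}

Decomposing all $n$ sides by lemma \ref{lem:hats} would lose a logarithm, since one large slice can occur at many scales. We therefore decompose only in a set of directions that depends on $X$.

\begin{proof}
By lemma \ref{lem:weyl} there are constants $c_1,c_2\in(0,1)$ such that, in its notation, $\sigma>t$ implies $D(X,k)>c_1t$, and also implies $\cR_I(X,k)>c_2t$ unless $V(X,k)\subset\R^I$. We may assume that $2^{|k(R)|}\le c_1\ell$ for all $R\in\cF$, since otherwise the sum in \eqref{eq:max} is $\gg1$.

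Let $k$ be the scale of a member of $\cF$, and put $\epsilon=\delta_0/(10n+10)$. For $k'\le k$ write
\[
\Delta=|k-k'|,\qquad t=t(k')=2^{-\epsilon\Delta}\ell .
\]
Note that $c_1t\ge2^{|k'|}$. Call $I$ \emph{resonant} if $\cR_I(X,k')>c_2t(k')$ for some $k'\le k$ with $k'_J=k_J$. By \eqref{eq:meanR} and Markov's inequality,
\begin{equation}\label{eq:res}
\PP(I\text{ is resonant}\mid X_I)\ll(1+|k_J|)^n\,2^{|k|}/\ell .
\end{equation}

The full set $\{1,\dots,n\}$ is never resonant. Given $X$, let $I$ be a minimal set that is not resonant. Let $R\in\cF$ have scale $k$, and apply lemma \ref{lem:hats} to $R_I$. This expresses $\theta(R)$ as a combination of sums $\theta(w_Q\otimes1_{R_J})$, with $O(1)$ boxes $Q$ of shape $k'_I$ for each $k'\le k$ with $k'_J=k_J$. If every one of them has $\sigma\le t(k')$, then \eqref{eq:weyl} gives
\[
\theta(R)\ll\sum_{k'}t(k')^{\frac12}\ll\ell^{\frac12}.
\]
So if $|\theta(R)|>C\ell^{1/2}$ with $C$ large, then $\sigma>t$ for some $k'$ and $Q$. In that case $D(X,k')>c_1t$, and $V=V(X,k')$ is contained in $\R^I$ because $I$ is not resonant.

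The inequality $\sigma>t$ also restricts $y$. It implies
\begin{equation}\label{eq:yevent}
\sum_{Q'}|\theta(w_{Q'})|^2>t,
\end{equation}
where $Q'$ runs over the dyadic boxes of shape $k'_I$ contained in members of $\cF$ of scale $k$. By \eqref{eq:basic} and \eqref{eq:cover}, for each $X$ the set of such $y$ has measure $O(2^{\epsilon\Delta}\rho(k))$. We abbreviate $W=W(k,\ell)$, and bound the probability of each of three cases, for every choice of $k$, $I$ and $k'$.

\emph{Case 1: $V$ is not a coordinate subspace.} We have $W(k',\ell)\le\min(W,2^{-\Delta})$. By lemma \ref{lem:oblique}, the probability is
\[
\ll2^{\epsilon\Delta}\rho(k)W(k',c_1t)^{1+\delta_0}\ll2^{((2n+3)\epsilon-\delta_0/2)\Delta}\rho(k)W^{1+\delta_0/2}.
\]
The sum over $k'$ is $O(\rho(k)W^{1+\delta_0/2})$.

\emph{Case 2: $V=\R^{I'}$ with $I'\subsetneq I$.} Then $I'$ is resonant, by the minimality of $I$. Let $J'$ be its complement, and put $W'=W_{I'}(k,\ell)$ and $\Delta'=|k_{I'}-k'_{I'}|$. The event $D_V(X,k')>c_1t$ depends only on $X_{I'}$, and has probability $\ll2^{(n+1)\epsilon\Delta-\Delta'}W'$ by lemma \ref{lem:base}. We multiply by \eqref{eq:res} for $I'$ and by the measure in $y$. Since $\Delta\le\Delta'+|k_{J'}|$, the sum over $k'$ is
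\[
\ll\rho(k)\,W'\,2^{(n+2)\epsilon|k_{J'}|}(1+|k_{J'}|)^{2n}\,2^{|k|}/\ell .
\]
Now $2^{|k_{J'}|}\le1/W'$ and $2^{|k|}/\ell\le W^{1/(n+1)}$. So this is
\[
\ll\rho(k)W^{1-(n+3)\epsilon+1/(n+1)}\le\rho(k)W^{1+\delta_0/2}.
\]

\emph{Case 3: $V=\R^I$.} Here we must not sum over $k_J$. We enlarge the sum in \eqref{eq:yevent} by admitting all members of $\cF$ whose scale agrees with $k$ on $I$. The resulting event and the event $D_V(X,k')>c_1t$ are both determined by $I$, $k_I$ and $k'_I$. By \eqref{eq:cover} and lemma \ref{lem:base}, their intersection has probability
\[
\ll2^{\epsilon\Delta}\rho(k_I)W_I(k',t)\le2^{-\Delta/2}\rho(k_I)W_I(k,\ell).
\]
Summing over $k'_I$, $k_I$ and $I$ gives a constant times the sum in \eqref{eq:max}, because $d(k_I)\le|I|$.

It remains to sum the first two cases over $k$. Since $\rho(k)\le\rho(k_I)$ and $W_I(k,\ell)\le2^{-|k_J|}$, we have
\[
\rho(k)W^{1+\delta_0/2}\le\sum_I\rho(k_I)W_I(k,\ell)\,2^{-\delta_0|k_J|/2}.
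\]
The sum over $k_J$ converges, and we obtain the bound of case 3 again.
\end{proof}

\section{Decorrelation}\label{sec:decor}

In this section $\delta>0$ and $C$ denote constants that may change from line to line. For a smooth function $F$ on a homogeneous space, $\cN(F)$ is the largest supremum norm of its derivatives up to a fixed, sufficiently high order, taken along a basis of left-invariant vector fields. Multiplication of functions is bounded in this norm, and right translation by $g$ increases it by a factor $O(\|g\|^C)$.

\begin{proposition}\label{prop:decor}
For smooth functions $F,F'$ on $\Gamma\backslash G$ and all shapes $k,k'$,
\begin{equation}
\EE\big(F(\Lambda_k)F'(\Lambda_{k'})\big)=\EE F(\Lambda_k)\,\EE F'(\Lambda_{k'})+O\big(2^{-\delta|k-k'|}\cN(F)\cN(F')\big).
\end{equation}
\end{proposition}

Some entries of $k$ and $k'$ may be small, so $\Lambda_k(X)$ need not be close to equidistributed in $\Gamma\backslash G$. Following the strategy of \cite{BFG} for the special linear group, we pass to intermediate homogeneous spaces.

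\subsection{Intermediate spaces}

For $I\ne\emptyset$, let $H$ be the subgroup of $G$ fixing the vectors $(0,e_j)$, $j\in J$, where the $e_j$ are the standard basis vectors. Then $H=H_0\ltimes U$, where $H_0=\mathrm{Sp}(|I|,\R)$ acts on the coordinates indexed by $I$ and $U$ is unipotent. The group $U'=[U,U]$ consists of the $\su(X)$ with $X$ supported on $J\times J$, and is central in $H$. The quotient $U/U'$ is a sum of $|J|$ copies of the standard representation of $H_0$.

The space $\mathcal Y=(\Gamma\cap H)\backslash H$ has an invariant probability measure $\mu$. It contains $\Lambda_k(X)$ whenever $k$ is supported in $I$.

\begin{lemma}\label{lem:mix}
For $g\in H_0$ and smooth $f,f'$ on $\mathcal Y$,
\[
\int f(xg)f'(x)\,d\mu(x)=\mu(f)\mu(f')+O\big(\|g\|^{-\delta}\cN(f)\cN(f')\big).
\]
\end{lemma}

\begin{proof}
Suppose that $|I|\ge2$. The group $U$ is generated by subgroups contracted by diagonal elements of $H_0$. By Mautner's lemma, the $H_0$-invariant vectors in $L^2(\mathcal Y)$ are therefore constant. As $H_0$ has property (T), the smooth matrix coefficients of any unitary representation without invariant vectors decay like a power of $\|g\|$; see \cite{Cowling} and \cite[section 2.4]{KM96}.

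Now let $|I|=1$. In a tempered representation of $\mathrm{SL}(2,\R)$, matrix coefficients of unit $\mathrm{SO}(2)$-eigenvectors are $O(\|g\|^{-1/2})$. The representation on functions of mean zero on $\mathrm{SL}(2,\Z)\backslash\mathrm{SL}(2,\R)$ is tempered. So is the restriction of any unitary representation of $\mathrm{SL}(2,\R)\ltimes\R^2$ without $\R^2$-invariant vectors \cite[section V.3.3]{HT}. Splitting off the invariant vectors of one copy of $\R^2$ at a time, we see that the same holds for representations of $H/U'$ without $U$-invariant vectors.

Decompose $L^2(\mathcal Y)=\bigoplus_\chi\pi_\chi$ according to the characters of the torus $(\Gamma\cap U')\backslash U'$. By the above, the mean zero part of $\pi_1$ is tempered. For $\chi\ne1$, the representation $\pi_\chi\otimes\overline{\pi_\chi}$ factors through $H/U'$. It has no $U$-invariant vector. Indeed, such a vector would give a finite-dimensional unitary subrepresentation of $U$ in $\pi_\chi$, and $[U,U]$ would act trivially on it. Hence the matrix coefficients of unit $\mathrm{SO}(2)$-eigenvectors in $\pi_\chi$ are $O(\|g\|^{-1/4})$, uniformly in $\chi$. The lemma follows by summing over $\chi$ with the Cauchy--Schwarz inequality, and over the $\mathrm{SO}(2)$-types using smoothness.
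\end{proof}

The next lemma is proved by the method of Kleinbock and Margulis \cite{KM12}.

\begin{lemma}\label{lem:equi}
If $k$ is supported in $I$ and $M_i\ge T\ge1$ for $i\in I$, then $\EE f(\Lambda_k)=\mu(f)+O(T^{-\delta}\cN(f))$ for smooth $f$ on $\mathcal Y$.
\end{lemma}

\begin{proof}
Normalize $\cN(f)=1$. Let $g=\diag(B^{-1},B)\in H_0$, where $B$ is diagonal with entries $T$ on $I$ and $1$ on $J$. The random lattice $x=\Lambda_k(X)g^{-1}$ has the same form as $\Lambda_k(X)$, with real scales $M_i'\ge1$ in place of the $M_i$. Its distribution is invariant under every $\su(Z)$.

Let $0<\eta<\frac12$. A nonzero vector of $x$ shorter than $\eta$ has $h\ne0$. There are $O(\prod M_i')$ possible $h$, and each occurs with probability $O(\eta^n/\prod M_i')$. So, outside a set of probability $O(\eta)$, there is no such vector. The self-dual lattice $x$ then has a basis of length $O(1/\eta)$, and hence $O(\eta^{-C})$ automorphisms of bounded norm.

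Let $P$ be the group of lower block triangular elements of $H$. The products $\su(Z)p$ with $p\in P$ give coordinates on an open subset of $H$. In the Lie algebra of $P$, the upper left block has nonzero columns only in $I$. It follows that $p\mapsto g^{-1}pg$ does not expand this Lie algebra.

Choose a smooth probability density $\Psi$ on $H$, with $\cN(\Psi)\ll\eta^{-C}$, under which $Z$ is bounded and $p$ is within $\eta$ of the identity. Then
\[
\EE f(xg)=\EE\int_Hf(xg'g)\Psi(g')\,dg'+O(\eta).
\]
The inner integral equals $\int f(x'g)\Psi_x(x')\,d\mu(x')$, where $\Psi_x$ is the density of the image of $\Psi(g')dg'$ under $g'\mapsto xg'$. Outside the exceptional set we have $\cN(\Psi_x)\ll\eta^{-C}$, by the bound for automorphisms. Lemma \ref{lem:mix} gives $\EE f(xg)=\mu(f)+O(\eta+\eta^{-C}T^{-\delta})$. We take $\eta$ to be a small negative power of $T$.
\end{proof}

\subsection{Proof of proposition \ref{prop:decor}}

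Normalize $\cN(F)=\cN(F')=1$. By symmetry we may assume that $\Delta:=k_i-k_i'\ge|k-k'|/n>0$ for some $i$. Let $K$ be a large constant and put $T_r=2^{\Delta K^{-r}}$. Since $M_i\ge T_0$, one of the $n$ intervals $(T_{r+1},T_r)$, $0\le r<n$, contains none of the $M_j$. For this $r$, let $T=T_r$ and $I=\{j:M_j\ge T\}$. Then $i\in I$, and $M_j\le T^{1/K}$ for $j\in J$.

On $\mathcal Y$ define $f(x)=F(x\,\sa(k_J))$, so that $F(\Lambda_k)=f(\Lambda_{k_I})$ and $\cN(f)\ll T^{C/K}$. With $\tau=T^{1/\sqrt K}$ and $E_{ii}$ the matrix unit, put
\[
\bar f(x)=\frac1\tau\int_0^\tau f\big(x\,\su(tE_{ii})\big)\,dt .
\]
Lemma \ref{lem:mix} gives $\mu((\bar f-\mu(f))^2)\ll\tau^{-\delta}T^{C/K}$. Applying lemma \ref{lem:equi} to $(\bar f-\mu(f))^2$, we get
\begin{equation}\label{eq:var}
\EE\big(\bar f(\Lambda_{k_I})-\mu(f)\big)^2\ll T^{-\delta/\sqrt K+C/K}+T^{-\delta+C/\sqrt K}.
\end{equation}
Once $K$ is fixed sufficiently large, this is bounded by a fixed negative power of $2^\Delta$.

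The substitution $X\mapsto X+tM_i^{-2}E_{ii}$ preserves $\PP$. It translates $\Lambda_{k_I}$ by $\su(tE_{ii})$ and $\Lambda_{k'}$ by $\su(4^{-\Delta}tE_{ii})$. Averaging over $0\le t\le\tau\le2^\Delta$ and using \eqref{eq:var}, we find
\[
\EE\big(F(\Lambda_k)F'(\Lambda_{k'})\big)=\EE\big(\bar f(\Lambda_{k_I})F'(\Lambda_{k'})\big)+O(2^{-\Delta})=\mu(f)\,\EE F'(\Lambda_{k'})+O(2^{-\delta\Delta}).
\]
The case $F'=1$ shows that $\mu(f)=\EE F(\Lambda_k)+O(2^{-\delta\Delta})$, which completes the proof.\qed

\section{Large values}\label{sec:large}

Fix $I$ with $d=|I|\ge1$, and a large constant $u_0$. We call $(k,s)$ \emph{admissible} if $k$ has support $I$ and the number $u=2^s$ satisfies
\begin{equation}
u_0\le u\le M_i^d\qquad(i\in I).
\end{equation}
We write $\ell=2^{|k|}u$. Suppose that, for each pair in some set of admissible pairs, we are given $N$ distinct dyadic boxes $Q_a$ of shape $k$, where $1\le N\le u$ and $a$ is the lowest corner. Suppose also that we are given boxes $R_a\supset Q_a$ with $k(R_a)_I=k$ and $|R_a|\le\ell$. Put $p=Nu^{-d-2}$. Primes will indicate the data of a second pair.

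\begin{proposition}\label{prop:large}
There are events $A=A(k,s)$ on which $\max_a|\theta(R_a)|\gg\ell^{1/2}$, such that for some $\delta>0$
\begin{equation}\label{eq:large}
\PP(A)\asymp p,\qquad\PP(A\cap A')\ll pp'+2^{-\delta(|k-k'|+|s-s'|)}(pp')^{\frac12}.
\end{equation}
\end{proposition}

\subsection{Construction of the events}

In this and the next subsection, $M$, $X_0$, $Z$ and the vectors $v,h,z$ are indexed by $I$. We use the supremum norm on $\R^I$. Put $\kappa=u^{-1/d}$, so that $\kappa M_i\ge1$, and let $M_o$ be the largest of the $M_i$.

For an odd integer $q\in[2^{|k|}/u,2^{|k|+1}/u]$ and a vector $v$ modulo $q$ with $v_o=1$, consider the dual pair of lattices
\[
\cL=\{h\in\Z^I:h\tr v\equiv0\bmod q\},\qquad\cL^*=\Z^I+\Z v/q .
\]
Call $v$ \emph{good} if $\cL^*M$ has no nonzero vector of norm at most $1/(12\kappa)$.

At least half of the $v$ are good. Indeed, a short vector comes from some $\xi\equiv jv/q$ with $\xi_o=j/q$ and $0<|j|\le q/(12\kappa M_o)$. For $i\ne o$, the numbers $jv_i/q$ are equidistributed in a subgroup of $\T$ with spacing at most $|j|/q\le1/(12\kappa M_i)$. So a proportion at most $1/(4\kappa M_i)$ of them lie within $1/(12\kappa M_i)$ of zero. Summing over $j$, the proportion of bad $v$ is at most $4^{-d}qu2^{-|k|}\le\frac12$.

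For good $v$, Mahler's transference theorem shows that $\cL M^{-1}$ has a basis of vectors of length $O(\kappa)$. Its covolume lies between $\kappa^d$ and $2\kappa^d$.

A \emph{centre} is a symmetric matrix $X_0$ congruent modulo $2$ to $2b\,\tr vv/q$, where $v$ is good and $b$ is coprime to $q$. The row $o$ of $X_0$ determines $q$, $b$ and $v$, so there are $\asymp(2^{|k|}/u)^{d+1}$ centres modulo $2$. Note that $\cL X_0\subset\Z^I$ and $\Z^IX_0\subset\cL^*$.

If $X_0\ne X_1$ are centres, then $h(X_0-X_1)\tr h_1$ is an integer for $h$ and $h_1$ in their respective lattices, and it is nonzero for some pair of short basis vectors. Hence
\begin{equation}\label{eq:sep}
\max_{i,j}M_iM_j\,|(X_0-X_1)_{ij}|\gg\kappa^{-2}.
\end{equation}

Put $c=1/(100d)$. Let $E$ be the set of matrices $X_0+Z$, where $X_0$ is a centre and
\begin{equation}\label{eq:Z}
|(MZM)_{ij}-c\,\delta_{ij}|\le c/(2d)\qquad(i,j\in I).
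\end{equation}
By \eqref{eq:sep} the centre is unique when $u_0$ is large. Therefore $\PP(X_I\in E)\asymp u^{-d-1}$. For $X_I\in E$ let
\[
Y=\cL^*+\{z:|z_i|\le c/(8M_i)\}\subset\T^I .
\]
This is a disjoint union of $q$ cells, of total measure $\asymp1/u$. Let $B_a$ be the event that $X_I\in E$ and $\zeta:=(y+aX)_I\in Y$. Then $\PP(B_a)\asymp u^{-d-2}$.

\begin{lemma}\label{lem:PZ}
There is a constant $c_3>0$ such that $\PP\big(|\theta(R_a)|\ge c_3\ell^{1/2}\mid B_a\big)\gg1$. For $a\ne a'$ we have $\PP(B_a\cap B_{a'})\ll u^{-d-3}$.
\end{lemma}

\begin{proof}
Let $R^0=(R_a-a)_I$, and let $\vartheta(\zeta)=\theta(R^0;X_I,\zeta)$ be the theta sum in $d$ variables. For $\zeta=jv/q+z\in Y$ we have
\[
\vartheta(\zeta)=\sum_{r\bmod q}\e\Big(\frac{br^2+jr}q\Big)\phi_r,\qquad\phi_r=\sum_{\substack{m\in R^0\\ m\tr v\equiv r}}\e\big(\tfrac12mZ\tr m+m\tr z\big).
\]
Since $|m_i|<4M_i$ on $R^0$, every term of $\phi_r$ has real part at least $\frac12$. The short basis of $\cL$ shows that $\phi_r$ has $O(2^{|k|}/q)$ terms.

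The Gauss sums $g_j=\sum_r\e((br^2+jr)/q)$ have modulus $q^{1/2}$, and $\sum_j\overline{g_j}\,\vartheta(jv/q+z)=q\sum_r\phi_r$. From this and Parseval's identity,
\begin{equation}\label{eq:gauss}
\frac1q\sum_j|\vartheta(jv/q+z)|\gg\frac{2^{|k|}}{q^{1/2}}\asymp\ell^{\frac12},\qquad\frac1q\sum_j|\vartheta(jv/q+z)|^2=\sum_r|\phi_r|^2\ll\ell .
\end{equation}

As a function of $y_J$, the sum $\theta(R_a)$ is a trigonometric polynomial. By \eqref{eq:basic}, its coefficients have moduli $|\vartheta(\zeta+(mX)_I)|$ with $m\in(R_a-a)_J$. The variable $y_J$ is independent of $B_a$. The coefficient with $m=0$ and \eqref{eq:gauss} therefore give $\EE(|\theta(R_a)|\mid B_a)\gg\ell^{1/2}$.

Since $y_I$ is uniform, $\zeta$ is independent of $X$. So by \eqref{eq:uniform}, each coefficient with $m\ne0$ has conditional mean square $|R^0|$. Hence $\EE(|\theta(R_a)|^2\mid B_a)\ll\ell+|R_a|\ll\ell$. The first assertion now follows from the Paley--Zygmund inequality.

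For the second, it suffices to show that $((a-a')X)_I\in Y-Y$ has probability $O(1/u)$, conditionally on $X_I\in E$. If $a_J\ne a'_J$, this follows from \eqref{eq:uniform}. Otherwise $\alpha=(a-a')_IM^{-1}$ is a nonzero integer vector. As $\Z^IX_0\subset\cL^*$, the condition says that $\alpha MZM$ is within $c/4$ of $\cL^*M$.

By \eqref{eq:Z}, the norm of $\alpha MZM$ lies between $c|\alpha|/2$ and $2c|\alpha|$. So only nonzero points of $\cL^*M$ with norm at most $|\alpha|$ are relevant. Because $v$ is good, there are $O(|\alpha|^d/u)$ of them. Varying the row of $Z$ that corresponds to the largest entry of $\alpha$, we see that $\alpha MZM$ has a density bounded by $O(|\alpha|^{-d})$. This gives the bound $O(1/u)$.
\end{proof}

We define
\[
A=\bigcup_a\Big(B_a\cap\big\{|\theta(R_a)|\ge c_3\ell^{1/2}\big\}\Big).
\]
Clearly $\PP(A)\ll p$. By lemma \ref{lem:PZ}, the Cauchy--Schwarz inequality and $N\le u$,
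\[
\PP(A)\gg\frac{p^2}{p+N^2u^{-d-3}}\gg p .
\]

\subsection{Intersections}

It remains to bound $\PP(A\cap A')$. We write $E$ also for the event $X_I\in E$, and put $\rho=N/u$ and $\Delta=|k-k'|$.

We first integrate over $y$. Choose a Schwartz function $\varphi\ge1_{[-1,1]^I}$ whose Fourier transform is supported in $[-1,1]^I$. By Poisson summation, the majorant $\sum_{\xi\in\cL^*}\varphi((\zeta-\xi)M)$ of $1_Y$ has mean $O(1/u)$, and its frequencies are vectors $h\in\cL$ with $|h_i|\le M_i$. These satisfy $\|(hX_I)_i\|\le1/M_i$.

For fixed $X$, the event $A$ confines $y_I$ to $N$ translates of $Y$. If the majorants for $Y$ and $Y'$ have no common nonzero frequency, all their translates are uncorrelated. A common frequency $h\ne0$ satisfies
\[
|h_i|\le\min(M_i,M_i'),\qquad\|(hX_I)_i\|\le1/\max(M_i,M_i').
\]
By \eqref{eq:uniform}, such an $h$ exists with probability $O(2^{-\Delta})$. Consequently
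\begin{equation}\label{eq:yint}
\PP(A\cap A')\ll\rho\rho'\,\PP(E\cap E')+(\rho\rho')^{\frac12}\min\big(\PP(E\cap E'),2^{-\Delta}\big).
\end{equation}
Let $C_*\ge1$ be a large constant. We distinguish two ranges of $\Delta$.

\emph{The range $\Delta\le C_*(s+s')$.} By symmetry we may assume that $k_i-k_i'\ge\Delta/d$ for some $i\in I$. A line in the direction of the entry $X_{ii}$ meets $E'$ in disjoint intervals of length $\asymp(M_i')^{-2}$. It meets $E$ in intervals of length $O(M_i^{-2})$, which are $\gg\kappa^{-2}M_i^{-2}$ apart by \eqref{eq:sep}. Therefore
\[
\PP(E\cap E')\ll\big(2^{-2\Delta/d}+u^{-2/d}\big)\PP(E').
\]
Put $r=|s-s'|$, so that $s\ge\Delta/(2C_*)-r/2$. Using also $\PP(E\cap E')\le\min(\PP(E),\PP(E'))$, we obtain
\[
\PP(E\cap E')\ll(uu')^{-\frac{d+1}2}\min\big(2^{-r},\,2^{-\Delta/(dC_*)+(d+2)r}\big).
\]
Taking the geometric mean with weight $1/(2d+6)$ on the second term, we see that the minimum is at most $2^{-\delta(\Delta+r)}$ for some $\delta>0$. With \eqref{eq:yint} this gives \eqref{eq:large}.

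\emph{The range $\Delta>C_*(s+s')$.} We now work with symplectic lattices in $\R^{2d}$. Let $\mathcal E(C)$ be the set of lattices containing $d$ vectors $(x_j,\xi_j)$ of length at most $C\kappa$ with $|\det(x_1,\dots,x_d)|\ge\kappa^d/C$. If $X_I\in E$, then $\Lambda_k(X_I)$ contains $(hM^{-1},hZM)$ for all $h\in\cL$. So it lies in $\mathcal E(C_1)$ for some constant $C_1$.

A fixed neighbourhood of the identity maps $\mathcal E(C_1)$ into $\mathcal E(2C_1)$, and $\mathcal E(2C_1)$ into $\mathcal E(4C_1)$. Convolving the indicator of $\mathcal E(2C_1)$ with a fixed bump function therefore gives a smooth $F$ with
\[
1_{\mathcal E(C_1)}\le F\le1_{\mathcal E(4C_1)},\qquad\cN(F)\ll1 .
\]
The symplectic form is integral on the lattice, so for large $u_0$ it vanishes on vectors of length at most $4C_1\kappa$. If $\Lambda_k(X_I)\in\mathcal E(4C_1)$, it thus has a Lagrangian sublattice with base $\R^I$ and covolume $O(1/u)$. Lemma \ref{lem:base} gives $\EE F(\Lambda_k)\ll u^{-d-1}$.

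By proposition \ref{prop:decor} in dimension $d$, there is a $\delta_1\in(0,1)$ such that
\[
\PP(E\cap E')\ll(uu')^{-d-1}+2^{-\delta_1\Delta}.
\]
So \eqref{eq:yint} is $\ll pp'+2^{-\delta_1\Delta}$. We fix $C_*=(d+2)/\delta_1$. Then $(pp')^{1/2}\ge2^{-\delta_1\Delta/2}$ and $|s-s'|\le\Delta$, and \eqref{eq:large} follows. This proves proposition \ref{prop:large}.\qed

\section{Proof of the main theorem}\label{sec:proof}

Let $\ell$ run over the powers of $2$. We put $\cF_\ell=\{R:\Phi(R)^2\le\ell\}$ and $\rho_\ell(k)=\min(1,2^{|k|}N_{\cF_\ell}(k)/\ell)$. Then
\begin{equation}\label{eq:S2}
S(\Phi)=\sum_\ell\sum_{2^{|k|}\le\ell}\rho_\ell(k)\Big(\frac{2^{|k|}}\ell\Big)^{d(k)+1}.
\end{equation}
Each shape contributes at most $2$. Since $N_{2\Phi}(k,s+2)=N_\Phi(k,s)$, we have $S(2\Phi)\le S(\Phi)\ll S(2\Phi)$. Convergence is therefore unaffected by multiplying $\Phi$ by a constant.

\subsection{The convergence case}

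Suppose that $S(\Phi)<\infty$. Only finitely many shapes have $N_\Phi(k,0)\ge1$. Hence $\Phi(R)\to\infty$ as $|R|\to\infty$, and for large $\ell$ we have $\rho_\ell(k)=0$ unless $2^{|k|}\le\ell$.

By theorem \ref{thm:max}, \eqref{eq:S2} and the Borel--Cantelli lemma, almost surely $|\theta(R)|\le C\ell^{1/2}$ for all large $\ell$ and all $R\in\cF_\ell$. Thus $\limsup|\theta(R)|/\Phi(R)\le2C$. Applying this to $\Phi/j$ for $j=1,2,\dots$ shows that the upper limit is zero.

\subsection{The divergence case}

Suppose that $S(\Phi)=\infty$. We may replace $\Phi(R)$ by $\max(\Phi(R),|R|^{1/2})$ without destroying the divergence. Indeed, if this changes $\Phi$ on arbitrarily large boxes, the new function has $N(k,2n)\ge1$ for infinitely many $k$. If not, only finitely many shapes are affected. So we assume that $\Phi(R)^2\ge|R|$ for all $R$.

We first show that there is a constant $c_4>0$, depending only on $n$, such that
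\begin{equation}\label{eq:positive}
\PP\Big(\limsup_{|R|\to\infty}|\theta(R)|/\Phi(R)\ge c_4\Big)\ge c_4\qquad\text{if }\Phi(R)^2\ge u_0|R|\text{ for all }R.
\end{equation}
Let $S_I$ be the part of \eqref{eq:S2} with $\supp k=I$, and choose $I$ minimal with $S_I=\infty$. Then $d=|I|\ge1$. For $\supp k=I$, define $\rho^*_\ell(k)\le\rho_\ell(k)$ in the same way as $\rho_\ell(k)$, but using only the $R\in\cF_\ell$ with $k(R)_I=k$. By \eqref{eq:cover} applied to these subfamilies,
\[
\rho_\ell(k)\ll\sum_{k'\ge k,\ \supp k'=I}\rho^*_\ell(k').
\]
The sum of $2^{(d+1)|k|}$ over $k\le k'$ is $O(2^{(d+1)|k'|})$. So $S_I$ remains infinite when $\rho_\ell$ is replaced by $\rho_\ell^*$.

Next consider the terms for which $u=\ell/2^{|k|}$ exceeds $M_j^d$ for a given $j\in I$. Fix $\ell$ and $k^0=k_{I\setminus\{j\}}$, and put $t=\ell/2^{|k^0|}=uM_j$. The condition reads $M_j^{d+1}<t$, so the sum over $k_j$ is at most
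\[
\rho_\ell(k^0)\sum_{M_j^{d+1}<t}(M_j/t)^{d+1}\ll\rho_\ell(k^0)\,t^{-d}.
\]
The right side is the term of $S_{I\setminus\{j\}}$ indexed by $\ell$ and $k^0$, and that series converges.

It follows that $\sum\rho^*_\ell(k)u^{-d-1}$ diverges when restricted to admissible pairs $(k,s)$, where $u=2^s$. For each nonzero term, choose $N=u\rho_\ell^*(k)$ of the dyadic boxes counted by $\rho^*_\ell(k)$, together with boxes $R_a\in\cF_\ell$ that contain them and have $k(R_a)_I=k$. We have $|R_a|\le\Phi(R_a)^2\le\ell$, so proposition \ref{prop:large} applies, and $\sum p=\infty$.

Over any finite set of these pairs, \eqref{eq:large} and the inequality $2(pp')^{1/2}\le p+p'$ give
\[
\sum\sum\PP(A\cap A')\ll\Big(\sum\PP(A)\Big)^2+\sum\PP(A).
\]
By the Kochen--Stone lemma \cite{KS}, infinitely many of the events $A$ occur with probability $\gg1$. Each $k$ belongs to only finitely many admissible pairs, so \eqref{eq:positive} follows.

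Applying \eqref{eq:positive} to $j\Phi$ and letting $j\to\infty$, we conclude that
\[
\Theta(X,y)=\limsup_{|R|\to\infty}|\theta(R;X,y)|/\Phi(R)
\]
is infinite on a set of positive measure. It remains to prove a zero--one law.

Let $\Theta_j$ be the same upper limit over the boxes whose $j$th side is a longest side. For such a box, $\theta(R+e_j)-\theta(R)$ is a difference of two sums over boxes with at most $|R|^{1-1/n}$ points. The convergence case applies to the function $|R|^{\frac12+\frac1{4n}}$, and shows that almost surely these two sums are $o(|R|^{1/2})$. By \eqref{eq:basic}, we get $\Theta_j(X,y+e_jX)=\Theta_j(X,y)$ almost everywhere.

For almost every $X$, translation by $e_jX$ is ergodic on $\T^n$. Hence $\Theta=\max_j\Theta_j$ agrees almost everywhere with a function of $X$ alone.

If $X_1$ is a rational symmetric matrix, then $\e(\frac12mX_1\tr m)$ is periodic in $m$, and so is a finite linear combination of characters $\e(m\tr b)$. Therefore $\Theta(X+X_1,y)\ll_{X_1}\max_b\Theta(X,y+b)$. The set of $X$ on which $\Theta$ is finite is thus invariant, up to null sets, under a dense group of translations. It does not have full measure, so it is null. This completes the proof of theorem \ref{thm:main}.\qed

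\subsection{Proof of the corollaries}

Suppose that the boxes with $\Phi(R)<\infty$ are divided into classes. To each class we attach a shape $k$ and numbers $u\ge1$ and $1\le N\le\infty$. Assume that its members satisfy $k(R)_i\le k_i+O(1)$ and $\Phi(R)^2\gg2^{|k|}u$, and that together they cover $O(2^{|k|}N)$ points. Summing geometric series in \eqref{eq:S2}, we obtain
\begin{equation}\label{eq:upperS}
S(\Phi)\ll\sum_{\text{classes}}\min(1,N/u)\sum_I\big(2^{|k_J|}u\big)^{-|I|-1}.
\end{equation}
In the other direction, if $\gg N$ dyadic boxes of shape $k$ lie in boxes with $\Phi(R)^2\ll2^{|k|}u$, then this shape contributes
\begin{equation}\label{eq:lowerS}
\gg\min(1,N/u)\,u^{-d(k)-1}
\end{equation}
to $S(\Phi)$. The constants here may depend on the constants in the hypotheses.

\begin{proof}[Proof of corollary \ref{cor:sides}]
For the first part, let $\Phi(R)=|R|^{1/2}\psi(\log|R|)$ on the given boxes, and $\Phi=\infty$ on all others. We classify boxes by their scale $k$, with $N=1$ and $u=\psi(|k|\log2)^2$. In \eqref{eq:upperS} the sums over $k_J$ converge, so
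\[
S(\Phi)\ll1+\sum_{d=1}^n\int_0^\infty(1+t)^{d-1}\psi(t)^{-2d-4}dt .
\]
If the integral with $d=n$ converges, then $\psi(t)\gg_\psi t^{n/(2n+4)}$ by monotonicity. The others then converge too, since $n(d+2)>d(n+2)$ for $d<n$. If it diverges, then $S(\Phi)=\infty$ by \eqref{eq:lowerS}, applied with $M_i=2^{k_i+1}$ and $u=\psi((|k|+n)\log2)^2$.

For the second part, define $\Phi$ by the same formula on all boxes. Now $N=\infty$, and the same computation applies with $2d+2$ in place of $2d+4$. For almost every $X$ the group $\Z^nX$ is dense in $\T^n$. By \eqref{eq:basic}, the supremum of $|\theta|$ over the translates of $R$ is then the supremum over $y$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:shift}]
Let $\Phi(R)$ be the infimum of $M^{n/2}\psi(\log M)$ over the values of $M$ for which $R$ is allowed. We form one class for each range $2^j\le M<2^{j+1}$, with $k=(j,\dots,j)$, $u=\psi(j\log2)^2$ and $N=(1+j)^{n\beta}$. The terms of \eqref{eq:upperS} with $J\ne\emptyset$ are $O(2^{-j})$, and the remaining term matches \eqref{eq:lowerS}. So $S(\Phi)$ converges if and only if $\sum_j\min(1,N/u)u^{-n-1}$ does. This is the stated condition, since $\psi$ is increasing. Boxes of bounded size cause no difficulty, as $\Phi\ge1$.
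\end{proof}

Finally, for \eqref{eq:thin} we take $k=(\lfloor\beta\log_2j\rfloor,j)$, $u=j^{2\gamma}$ and $N=1$. Then \eqref{eq:upperS} gives $S(\Phi)\ll1+\sum_j(j^{-8\gamma}+j^{-6\gamma-2\beta})$. The two terms are matched by \eqref{eq:lowerS}: the first for the same shapes, and the second for the shapes $(0,j)$ with $N=j^\beta$ and $u=j^{2\gamma+\beta}$.

\begin{thebibliography}{99}

\bibitem{BFG} M. Bj\"orklund, R. Fregoli and A. Gorodnik. Decorrelation estimates for translated measures under diagonal flows. arXiv:2311.11942, 2023.

\bibitem{CM} F. Cellarosi and J. Marklof. Quadratic Weyl sums, automorphic functions and invariance principles. \emph{Proc. Lond. Math. Soc.}, 113:775--828, 2016.

\bibitem{CF} S. Cosentino and L. Flaminio. Equidistribution for higher-rank Abelian actions on Heisenberg nilmanifolds. \emph{J. Mod. Dyn.}, 9:305--353, 2015.

\bibitem{Cowling} M. Cowling. Sur les coefficients des repr\'esentations unitaires des groupes de Lie simples. In \emph{Lecture Notes in Math.} 739, pages 132--178. Springer, 1979.

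\bibitem{FK} A. Fedotov and F. Klopp. An exact renormalization formula for Gaussian exponential sums and applications. \emph{Amer. J. Math.}, 134:711--748, 2012.

\bibitem{FJK} H. Fiedler, W. Jurkat and O. K\"orner. Asymptotic expansions of finite theta series. \emph{Acta Arith.}, 32:129--146, 1977.

\bibitem{FMT} J. Franke, Yu. I. Manin and Yu. Tschinkel. Rational points of bounded height on Fano varieties. \emph{Invent. Math.}, 95:421--435, 1989.

\bibitem{Gotze} F. G\"otze. Lattice point problems and values of quadratic forms. \emph{Invent. Math.}, 157:195--226, 2004.

\bibitem{GMO} J. Griffin, J. Marklof and T. Osman. Limit laws for Siegel theta sums. arXiv:2611.34514, 2026.

\bibitem{HT} R. Howe and E.-C. Tan. \emph{Non-abelian harmonic analysis}. Springer, 1992.

\bibitem{Kim} M. Kim. Diophantine approximation by Lagrangian frames in symplectic lattices. arXiv:2606.05096, 2026.

\bibitem{KM96} D. Y. Kleinbock and G. A. Margulis. Bounded orbits of nonquasiunipotent flows on homogeneous spaces. \emph{Amer. Math. Soc. Transl. Ser. 2}, 171:141--172, 1996.

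\bibitem{KM99} D. Y. Kleinbock and G. A. Margulis. Logarithm laws for flows on homogeneous spaces. \emph{Invent. Math.}, 138:451--494, 1999.

\bibitem{KM12} D. Y. Kleinbock and G. A. Margulis. On effective equidistribution of expanding translates of certain orbits in the space of lattices. In \emph{Number theory, analysis and geometry}, pages 385--396. Springer, 2012.

\bibitem{KS} S. Kochen and C. Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.}, 8:248--251, 1964.

\bibitem{MW1} J. Marklof and M. Welsh. Bounds for theta sums in higher rank I. \emph{J. Anal. Math.}, 2023. arXiv:2108.01040.

\bibitem{MW2} J. Marklof and M. Welsh. Bounds for theta sums in higher rank II. \emph{J. Anal. Math.}, 151:235--264, 2023. arXiv:2305.06995.

\bibitem{Schmidt} W. M. Schmidt. Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height. \emph{Duke Math. J.}, 35:327--339, 1968.

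\bibitem{Siegel} C. L. Siegel. Symplectic geometry. \emph{Amer. J. Math.}, 65:1--86, 1943.

\bibitem{Sullivan} D. Sullivan. Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics. \emph{Acta Math.}, 149:215--237, 1982.

\end{thebibliography}

\end{document}
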